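\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\Otr}{O_{\mathrm{tr}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sg}{\mathsf{g}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
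\newtheorem{proposition}[theorem]{Proposition}

\title[Moving conductors]{The relative trace formula for moving conductors
and the dynamical Casimir effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quantised electromagnetic field in the presence of perfectly
conducting Lipschitz obstacles in $\R^3$ that perform an arbitrary smooth
motion slower than light, the field being initially in its vacuum state. We
prove that the interaction energy is at each time the trace of a trace-class
operator. For slow motion it converges, with all its time derivatives, to the
determinant formula for the static Casimir energy, and the error is of second
order in the velocity. We also prove that a motion of finite duration creates
finitely many photons, so that the scattering operator is unitarily implemented
on Fock space. For slow motion the radiated energy obeys a Larmor formula in
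which the fourth derivative of the polarisability tensor replaces the
acceleration. We assume no symmetry and no smallness of the displacement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the quantised Maxwell field in the presence of perfect
conductors $\Omega_1,\dots,\Omega_N\subset\R^3$ that move. We use
Heaviside--Lorentz units with $\hbar=c=1$. If $\tau$ denotes time, $v$ the
velocity of the conductors and $\nu$ the normal to their boundary, the electric
and magnetic fields satisfy
\begin{equation}\label{maxwell}
\begin{gathered}
\partial_\tau E=\curl H,\qquad \partial_\tau H=-\curl E,\qquad \div E=\div H=0,\\
\nu\times(E+v\times H)=0,\qquad \nu\cdot H=0\qquad\text{on the boundary.}
\end{gathered}
\end{equation}
For conductors at rest, Strohmaier and Waters \cite{SW} proved that the
interaction part of the vacuum energy of $\Omega=\bigcup_j\Omega_j$ is the trace
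of a trace-class operator, and that it equals
\begin{equation}\label{cas}
\cE_\Cas(\Omega)=\frac1{2\pi}\int_0^\infty\Xi(\rmi\lambda)\,\der\lambda,\qquad
\Xi(\lambda)=\log\det\big(\mathcal L_\lambda\mathcal L_{D,\lambda}^{-1}\big).
\end{equation}
Here $\mathcal L_\lambda$ is the electric field boundary layer operator on
$\partial\Omega$ and $\mathcal L_{D,\lambda}$ is its diagonal part with respect
to the obstacles.

In applications \eqref{cas} is used as a potential energy. Suppose that two
conductors are brought together slowly. One expects the field to remain in the
ground state of the instantaneous configuration, and the work done to be the
change in $\cE_\Cas$. This does not follow from the adiabatic theorem. There is
no spectral gap, and the ground states for different positions of a sharp
boundary do not in general belong to one Fock space \cite{He}. The expectation
also cannot be exactly right, because a moving conductor creates photons. This
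is the dynamical Casimir effect.

We solve the time-dependent problem for conductors of general shape. We show
that \eqref{cas} is the limit of the energy of the actual time-dependent state,
that the number of photons created is always finite, and we compute this number
for slow motion.

\subsection{Statement of main results}

As in \cite{SW}, let $\Omega\subset\R^3$ be bounded, open and strongly Lipschitz,
with components $\Omega_1,\dots,\Omega_N$ and connected exterior. Let
$v\in C_0^\infty(\R\times\R^3,\R^3)$ satisfy $|v|<1$ and vanish for
$t\notin(0,1)$. Let $\Phi_t$ be its flow, with $\Phi_0=\mathrm{id}$, and put
$\Omega(t)=\Phi_t(\Omega)$ and $X_t=\R^3\setminus\partial\Omega(t)$. Up to a choice
of units this covers every smooth rigid motion of finite duration that is slower
than light and has no collisions. It also covers deformations.

For $0<\eps\le1$ we let the conductors occupy $\Omega(\eps\tau)$ at time $\tau$,
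so their velocity is $\eps v$. We use $t=\eps\tau$ as the time variable. The
value $\eps=1$ describes a general motion, and $\eps\to0$ is the adiabatic limit.
We consider the field on both sides of the boundary, so closed cavities with
moving walls are included.

On $\cH=L^2(\R^3,\C^6)$ define the self-adjoint operator
\[
A_t(E,H)=(\rmi\curl_{\max}H,\,-\rmi\curl_{\min}E),
\]
where $\curl_{\min}$ and $\curl_{\max}$ are the minimal and maximal realisations
of $\curl$ on $X_t$. The space $\cK_t=(\ker A_t)^\perp$ consists of the fields
that carry no charge and no trapped magnetic flux. We show in Section
\ref{sec:moving} that \eqref{maxwell} has a bounded invertible solution operator
$S_\eps(t):\cK_0\to\cK_t$, and that $S_\eps(t)A_0S_\eps(t)^*=A_t$.

The commutator of the quantum field $(E,H)$ at time $t$ is the kernel of $A_t$.
In the vacuum of the initial configuration the symmetrised two-point function
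is the kernel of $\frac12|A_0|$; see \cite{St} for the quantisation. In this
state the symmetrised two-point function at time $t$ is therefore the kernel of
$\frac12C_\eps(t)$, where
\[
C_\eps(t)=S_\eps(t)|A_0|S_\eps(t)^*,
\]
extended by zero on $\ker A_t$. The energy is formally $\frac14\tr C_\eps(t)$.

If $Y$ is an operator associated with $\Omega$, let $Y_j$ be the same operator
when only $\Omega_j$ is present, and let $Y_\free$ be the one without obstacles.
We write
\[
[Y]_D=Y-\sum_{j=1}^NY_j+(N-1)Y_\free .
\]
The only result we need from \cite{SW} is the case $f(\lambda)=1/\lambda$ of its
Theorem 1.3. It states that $[\,|A_t|\,]_D$ extends from $C_0^\infty(X_t,\C^6)$
to a trace-class operator with trace $4\cE_\Cas(\Omega(t))$. We write
$\|\cdot\|_p$ for the Schatten norms of operators.

\begin{theorem}\label{thm:energy}
For all $\eps\in(0,1]$ and $t\in[0,1]$ the operator $[C_\eps(t)]_D$ extends from
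$C_0^\infty(X_t,\C^6)$ to a trace-class operator, and
$\|[C_\eps(t)-|A_t|]_D\|_1\le C\eps$. The interaction energy
$\cE_\eps(t)=\frac14\tr[C_\eps(t)]_D$ is smooth in $t$ and satisfies
\begin{equation}\label{mainexp}
\cE_\eps(t)=\cE_\Cas(\Omega(t))+\eps^2\cE_2(t)+O(\eps^{5/2})
\qquad\text{in }C^\infty([0,1]).
\end{equation}
Here $\cE_2(t)$ is the sum of a quadratic form in $v(t,\cdot)$ and a linear form
in $\partial_tv(t,\cdot)$, both determined by $\Omega(t)$.

If $p$ is the indicator function of an open set at positive distance from
$\partial\Omega(t)$, then $p(C_\eps(t)-|A_t|)p$ extends to a trace-class operator
with trace norm $O(\eps)$.
\end{theorem}

Since \eqref{mainexp} may be differentiated, the rate at which the interaction
energy changes is the static Casimir force times the velocity, up to third order
in the velocity. In particular it contains no term corresponding to a friction
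linear in the velocity. By the last statement, the stress energy tensor,
integrated against a bounded function supported away from the boundary, also
converges to its static value.

We next describe the field after the motion has stopped. Let $\Pi_t^\pm$ be the
positive and negative spectral projections of $A_t$, and put
\[
\cT_\eps=|A_1|^{-1/2}S_\eps(1)|A_0|^{1/2},\qquad
\beta_\eps=\Pi_1^-\cT_\eps\Pi_0^+ .
\]
We will see that $\cT_\eps:\cK_0\to\cK_1$ is bounded with bounded inverse. It is
the Bogoliubov transformation between the incoming and outgoing photons. By
Shale's theorem \cite{Sh} it is implemented by a unitary map between their Fock
spaces if and only if $\beta_\eps$ is Hilbert--Schmidt. In that case the expected
number of photons created and their expected energy are
\[
\mathcal N_\eps=\|\beta_\eps\|_2^2,\qquad
\cW_\eps=\big\||A_1|^{1/2}\beta_\eps\big\|_2^2 .
\]

\begin{theorem}\label{thm:shale}
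For every $m\ge0$ there is a constant $C_m$ such that
\[
\big\||A_1|^m\beta_\eps\big\|_2\le C_m\eps^{3+m},\qquad 0<\eps\le1 .
\]
In particular, for every motion as above the scattering operator is unitarily
implemented, and the number and energy of the created photons are finite.
Moreover,
\begin{equation}\label{balance}
\cE_\eps(1)=\cE_\Cas(\Omega(1))+\cW_\eps-\sum_{j=1}^N\cW_{j,\eps}.
\end{equation}
\end{theorem}

Thus the total change of the interaction energy is the change of $\cE_\Cas$ up
to an error $O(\eps^7)$.

To state the last theorem we need the static polarisability of $\Omega(t)$. Place
the conductors, uncharged and enclosing no magnetic flux, in a constant electric
or magnetic field $c\in\R^3$. Near infinity the resulting field is the gradient of
\begin{equation}\label{dipole}
c\cdot x-\frac{x\cdot\alpha c}{4\pi|x|^3}+O(|x|^{-3}),
\end{equation}
with $\alpha=\alpha_E(t)$ or $\alpha=\alpha_H(t)$; see Lemma \ref{lem:static}. Let
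$\alpha(t)$ be the $6\times6$ matrix $\alpha_E(t)\oplus\alpha_H(t)$. Our convention
for the Fourier transform is $\hat F(\omega)=\int e^{-\rmi\omega t}F(t)\,\der t$.

\begin{theorem}\label{thm:larmor}
As $\eps\to0$,
\begin{align*}
\mathcal N_\eps&=\frac{\eps^6}{5040\,\pi^4}\int_0^\infty\omega^5\,
\big\|\widehat{\dot\alpha}(\omega)\big\|_2^2\,\der\omega+o(\eps^6),\\
\cW_\eps&=\frac{\eps^7}{10080\,\pi^3}\int_\R
\Big\|\frac{\der^4\alpha}{\der t^4}\Big\|_2^2\,\der t+o(\eps^7).
\end{align*}
More generally, if $F$ is continuous and polynomially bounded on $[0,\infty)$, then
\begin{equation}\label{spectrum}
\lim_{\eps\to0}\eps^{-6}\tr\big(\beta_\eps^*F(|A_1|/\eps)\beta_\eps\big)
=\frac1{36\pi^4}\int_0^\infty\!\!\int_0^\infty
F(\omega)\frac{\omega^3\omega'^3}{(\omega+\omega')^2}
\big\|\widehat{\dot\alpha}(\omega+\omega')\big\|_2^2\,\der\omega\,\der\omega'.
\end{equation}
\end{theorem}

The leading coefficients are positive unless $\alpha$ is constant, so the
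exponents in Theorem \ref{thm:shale} are optimal. A ball of radius $a(t)$, for
example, has $\alpha_E=4\pi a^3$ and $\alpha_H=-2\pi a^3$. It radiates the energy
$\frac{\eps^7}{168\pi}\int(\partial_t^4a^3)^2\,\der t+o(\eps^7)$.

\subsection{Discussion}

The static relative trace formula was proved for the scalar field in \cite{HSW}
and related to the stress energy tensor in \cite{FS}. It was extended to the
Maxwell field in \cite{SW} and to Neumann and transmission conditions in
\cite{HS}. These results rest on the resolvent of a fixed self-adjoint operator.
For moving obstacles there is no such operator, and three difficulties arise.
\begin{itemize}
\item At high frequency one has to show that the evolution nearly preserves the
sign of the frequency. Without boundaries this is a consequence of the
propagation of singularities, which is not available at a Lipschitz boundary. We
separate the frequencies by the Hilbert transform in time instead. It commutes
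with the spatial operator, and its commutator with the coefficients has a kernel
that is smooth in time.
\item At low frequency there is no gap. The adiabatic error is small because the
trace norm of the spectral projection onto $[-\lambda,\lambda]$, restricted to a
ball, is $O(\lambda^{3/2})$. This holds for obstacles of any topology.
\item The energy of a single moving conductor is expected to be infinite even
after its static energy has been subtracted. We split the two-point function
according to time scales. The shortest scales cancel exactly in $[\,\cdot\,]_D$,
by finite propagation speed. The other scales contribute trace-class operators.
\end{itemize}
Several ingredients are classical. The commutator of the Hilbert transform with a
smooth function underlies the Hilbert--Schmidt property of loop groups \cite{PS}.
The use of finite propagation speed in functional calculus goes back to
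\cite{CGT}. The classical problem \eqref{maxwell} was studied in \cite{CS}, and
detailed low energy expansions for smooth static obstacles are in \cite{SW0}.

The motion is prescribed throughout. We do not treat the back-reaction on the
conductors, positive temperature or real materials. We do not claim that the
exponent $5/2$ in \eqref{mainexp} is optimal.

\subsection{Relation to the theory of moving mirrors}

Photon creation by moving mirrors was found by Moore \cite{Mo} and by Fulling and
Davies \cite{FD} in one space dimension, where the problem can be solved
explicitly. In three dimensions the calculations known to us either expand in
the displacement, as in \cite{FV,MR,MGK}, or concern special cavities and point
particles; see the review \cite{DMM}. Shale's condition has been examined
perturbatively for rectangular cavities \cite{Fr}. For a scalar field without
boundaries and a compactly supported change of the metric it was proved by Wald
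\cite{Wa} and Dimock \cite{Di}.

A velocity dependent correction to the Casimir energy was computed in one
dimension in \cite{JR}. The formula in Theorem \ref{thm:larmor} is the one
predicted by first order perturbation theory for a point particle with variable
polarisability. Calculations of this type were made for small dielectric bubbles
in \cite{SPS} and for rotating particles in \cite{Ma}. What is new here is that
the prediction is asymptotically exact for extended perfect conductors and
displacements of any size. Adiabatic limits for quantum fields without boundaries
are studied in \cite{DG,TT}. To our knowledge none of the three theorems was
previously known, even for smooth obstacles.

\subsection{Organisation of the paper}

Section \ref{sec:moving} reduces \eqref{maxwell} to an equation on a fixed domain.
Section \ref{sec:static} contains the low energy estimates for the static
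problem, and Section \ref{sec:dyn} turns them into trace norm estimates for the
time-dependent problem. Section \ref{sec:comm} proves the commutator formula and
uses it to decompose the two-point function. The main theorems are proved in
Section \ref{sec:proofs}.

\section{The Maxwell system on moving Lipschitz domains}\label{sec:moving}

We write $A=A_0$, $\cK=\cK_0$ and $X=X_0$, and we let $P$ be the orthogonal
projection onto $\cK$. Inner products are antilinear in the first argument. Fix
$r_0$ such that the ball $B_{r_0/2}$ contains $\overline\Omega$ and the spatial
support of $v$. The sets $\Omega(t)$ are strongly Lipschitz, because this property
is preserved by smooth diffeomorphisms \cite{HMT}.

\subsection{Reduction to a fixed domain}

Let $\cP_t$ be the push-forward of two-forms, acting on both vector components:
\[
(\cP_tu)\circ\Phi_t=(\det D\Phi_t)^{-1}D\Phi_t\,u,\qquad
\cP_t^*u=D\Phi_t^{\mathsf T}(u\circ\Phi_t).
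\]
Since the exterior derivative commutes with pull-backs,
\begin{equation}\label{cov}
\cP_tA\cP_t^*=A_t,\qquad \cP_t\cK=\cK_t .
\end{equation}
For a divergence-free vector field $F$ one has
$\partial_t\cP_t^{-1}F=\cP_t^{-1}(\partial_tF-\curl(v\times F))$. Hence
\eqref{maxwell}, with velocity $\eps v$, becomes the following equation for
$u=\cP_t^{-1}(E,H)\in\cK$:
\begin{equation}\label{field}
\rmi\partial_tu=LAG(t)u .
\end{equation}
Here $L=1/\eps$ and
\begin{equation}\label{G}
G=G^0+\eps G^1,\quad G^0=\cP_t^*\cP_t,\quad G^1=\cP_t^*\mathsf v\cP_t,\quad
\mathsf v(E,H)=(v\times H,-v\times E).
\end{equation}
The condition on the tangential electric field is contained in the domain of
$A$. The operator $G$ is multiplication by a real symmetric matrix, which is
positive definite because $|v|<1$. It is the same for all subcollections of the
obstacles, including the empty one. With $\Theta(E,H)=(E,-H)$ we have
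\begin{equation}\label{theta}
\Theta A\Theta=-A,\qquad \Theta G^0\Theta=G^0,\qquad\Theta G^1\Theta=-G^1 .
\end{equation}

We will need \eqref{field} for other coefficients too. Fix $I=[-2,3]$ and
$\ell\in(0,1]$. All operators may depend on $L\ge\ell$, on $t\in I$ and on further
parameters in compact intervals. We write $Y=O(L^{-\gamma})$ if $Y$ is smooth in
$t$ and the parameters and each derivative has operator norm at most
$CL^{-\gamma}$. We write $Y=\Otr(L^{-\gamma})$ if the same holds in trace norm. We
never differentiate these estimates in $L$. A real symmetric matrix function
$G(t,x)$ is called \emph{admissible} if it is uniformly positive definite, equals
$1$ for $|x|\ge r_0$, and is $O(1)$ as a multiplication operator.

Let $\iota:\cK\to L^2(B_{r_0},\C^6)$ be the restriction map. For admissible $G$ put
\[
g=PG|_\cK=1+\iota^*(G-1)\iota,\qquad \rho=g^{-1},\qquad
\Lambda=1+\iota\iota^*(G-1).
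\]
Then $\iota g=\Lambda\iota$ and $\Lambda^{-1}=1-\iota\rho\iota^*(G-1)$. Consequently
\begin{equation}\label{n}
\rho=1+\iota^*n\iota,\qquad n=-(G-1)\Lambda^{-1}=O(1).
\end{equation}

\subsection{Propagators}

For integers $l\ge0$ we consider on $\cK$ the operators
\[
\cD_l=\rmi\rho\,\partial_t+\rmi l\dot\rho-LA,\qquad \cD=\cD_0 .
\]
The operators $g(t)LA$ have a common domain and are self-adjoint for the smoothly
varying inner products $\langle\cdot,\rho(t)\cdot\rangle$. By Kato's theorem
\cite[Ch.~5, Theorems 4.8 and 5.3]{Pa}, the equation $\cD_lw=0$ has a strongly
continuous propagator that preserves $\dom A$. For $C^1$ sources, Duhamel's
formula gives $C^1$ solutions with values in $\dom A$. Since
$|\partial_t\langle w,\rho w\rangle|\le C\|w\|^2$, the propagators are bounded
uniformly in $L$.

Let $V(t,s)$ be the propagator of $\cD$. By duality, $U(t,s)=V(s,t)^*$ gives the
unique continuous weak solutions of \eqref{field} in $\cK$. If $\cD a=0$, then $Aa$
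is such a solution. If $\cD_1w=0$, then so is $\rho w$. In particular,
\begin{equation}\label{AV}
AV(t,s)=U(t,s)A\qquad\text{on }\dom A .
\end{equation}
For the coefficient \eqref{G} we define $S_\eps(t)=\cP_tU(t,0)$. The relation
$S_\eps(t)A_0S_\eps(t)^*=A_t$ follows from \eqref{cov} and \eqref{AV}. Operators on
$\cK$ are extended by zero to $\cH$ when different configurations are compared.

\begin{lemma}\label{lem:speed}
Let $G$ be admissible and $h\in C_0^\infty(X,\C^6)$. Then $[U(t,s)A]_Dh=0$ if
$L|t-s|\le c$, where $c>0$ depends only on $\sup\|G\|$ and the distances between
the obstacles. If $h$ is supported at distance at least $d$ from $\partial\Omega$
and $L|t-s|\sup\|G\|<d$, then $U(t,s)Ah=U_\free(t,s)A_\free h$.
\end{lemma}

\begin{proof}
The construction above, with $G$ in place of $g$, gives a propagator of
\eqref{field} on all of $\cH$. It restricts to $U$ on $\cK$. If $w=Gu$ is a $C^1$
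solution and $\phi(t,x)\ge0$ is bounded and Lipschitz, then
\[
\partial_t\langle w,\phi G^{-1}w\rangle\le
\langle w,(\dot\phi\,G^{-1}+L|\nabla\phi|+C\phi)w\rangle,
\]
because $[A,\phi]$ is a matrix function of norm $|\nabla\phi|$. Hence supports
propagate with speed at most $L\sup\|G\|$. A solution whose support stays away
from $\partial\Omega_k$ solves the equation both with and without $\Omega_k$.
Since $Ah$ does not depend on the configuration, this proves the second claim.

For the first, write $h=\sum_jh_j$ with $h_j$ supported at a fixed positive
distance from all $\Omega_k$, $k\ne j$. For short times $UAh_j=U_jA_jh_j$, and
$U_kA_kh_j=U_\free A_\free h_j$ for $k\neq j$. The terms in $[UA]_Dh_j$ therefore
cancel.
\end{proof}

\section{Estimates and low energy expansions for the static problem}
\label{sec:static}

Fix a real $\zeta\in C_0^\infty(\R^3)$ that equals one on $B_1$, and put
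$\zeta_r(x)=\zeta(x/r)$. Vector operations act on the electric and magnetic
components separately.

We use the following theorem of Costabel \cite{Co}; see also
\cite[Section 3]{SW}. On a bounded Lipschitz domain, an $L^2$ vector field with
curl and divergence in $L^2$ belongs to $H^{1/2}$ if its tangential or its normal
trace vanishes. After multiplication by a cut-off function this gives
\begin{equation}\label{half}
\|u\|_{H^{1/2}(X\cap B_r)}\le
C_r\big(\|u\|_{L^2(B_{r+1})}+\|Au\|_{L^2(B_{r+1})}\big),
\qquad u\in\cK\cap\dom A,\ r\ge r_0 .
\end{equation}

\subsection{Static fields}

Let $\ker_cA$ be the space of compactly supported elements of $\ker A$. We call
$u\in L^2_{\mathrm{loc}}(\R^3,\C^6)$ \emph{static} if $\zeta_ru\in\dom A$ for all
$r$, $Au=0$, and $u$ is orthogonal to $\ker_cA$.

\begin{lemma}\label{lem:static}
For each $c\in\C^6$ there is a unique static field $\sh c$ that tends to $c$ at
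infinity. Near infinity each of its two components is the gradient of a harmonic
function of the form \eqref{dipole}.
\end{lemma}

\begin{proof}
We first note that $\ker_cA$ is dense in $\ker A$. If $y\in\ker A$, then
$y=\nabla\phi$ outside $B_{r_0}$, and by Sobolev's inequality we may take
$\phi\in L^6$. The fields $y-\nabla((1-\zeta_r)\phi)$ lie in $\ker_cA$ and converge
to $y$ as $r\to\infty$.

Outside $B_{r_0/2}$ a static field is the gradient of a harmonic function. This
function has no monopole term, because the field is orthogonal to
$\nabla\zeta_{r_0}$. The expansion \eqref{dipole} follows. A static field that
tends to zero is therefore in $L^2$. It then lies in both $\ker A$ and $\cK$, so
it vanishes.

For existence, suppose that $Au_0=0$, that $u_1\perp\ker_cA$, and that $u_0-u_1$
has compact support. Then
\begin{equation}\label{constr}
u_1+P(u_0-u_1)=u_0-(1-P)(u_0-u_1)
\end{equation}
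is static and differs from $u_0$ by an element of $L^2$. Apply this with
$u_0=\nabla((1-\zeta_{r_0})c\cdot x)$ and
$u_1=\frac12\curl((1-\zeta_{r_0})c\times x)$.
\end{proof}

From now on we regard $\sh$ as a map $\C^6\to L^2(B_{r_0},\C^6)$ whenever it is
composed with operators on that space. Let $\sh_{\Omega(t)}$ be the corresponding
map for $\Omega(t)$, and put $\sh_t=\cP_t^{-1}\sh_{\Omega(t)}$.

\begin{lemma}\label{lem:alpha}
For $G=G^0$ we have $\Lambda(t)\sh_t=\sh$ and
$\sh^*n(t)\sh=\alpha(t)-\alpha(0)$. In particular $\alpha$ is smooth.
\end{lemma}

\begin{proof}
By \eqref{cov}, the fields $u_0=G^0(t)\sh_tc$ and $u_1=\sh_tc$ satisfy the
hypotheses of \eqref{constr}. Uniqueness gives $\sh_tc+P(G^0-1)\sh_tc=\sh c$, which
is the first claim. By \eqref{n} it implies $\sh^*n\sh=-\sh^*(G^0-1)\sh_t$.

Let $c,c'$ be real and either both electric or both magnetic. Let $\phi$ and
$\phi'$ be the potentials \eqref{dipole} of $\sh_tc$ and $\sh c'$. The field
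$G^0\sh_tc$ is annihilated by $A$ and $\sh c'\perp\ker_cA$. Hence their inner
product over a large ball $B_r$ equals $\int_{|x|=r}\phi\,\partial_r\phi'$. In the
same way, the inner product of $\sh c'$ and $\sh_tc$ over $B_r$ equals
$\int_{|x|=r}\phi'\partial_r\phi$. Inserting \eqref{dipole} and letting
$r\to\infty$, we obtain
\[
\langle\sh c',(G^0(t)-1)\sh_tc\rangle=c\cdot\alpha(0)c'-c'\cdot\alpha(t)c .
\]
The case $t=0$ shows that $\alpha(0)$ is symmetric, and the second claim follows.
\end{proof}

\subsection{Low energy estimates}

In this subsection functions of $A$ act on $\cK$.

\begin{proposition}\label{prop:low}
For $L\ge\ell$, $r\ge r_0$, $u\in\cK\cap\dom A^2$ and Borel functions $\psi$,
\begin{align}
\|u\|_{L^2(B_r)}&\le C_rL^{-3/2}\|(1+L^2A^2)u\|,\label{low1}\\
\|\iota\psi(LA)\|_1&\le CL^{-3/2}\sup_\lambda(1+|\lambda|)^9|\psi(\lambda)|,
\label{low2}\\
\|\iota(LA\pm\rmi)^{-1}\|_7&\le CL^{-1}.\label{low3}
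\end{align}
\end{proposition}

\begin{proof}
Let $\eta$ be smooth, zero on $B_{r_0/2}$ and equal to one outside $B_{3r_0/4}$.
Let $\sg_L(x)=e^{-|x|/L}/(4\pi|x|)$. On the support of $\eta$ we have
$A^2u=-\Delta u$. Therefore
\[
\eta u=a-\sg_L*[\Delta,\eta]u,\qquad a=L^{-2}\sg_L*\big(\eta(1+L^2A^2)u\big).
\]
We have $\|\sg_L\|_{L^2}=CL^{1/2}$ and
$[\Delta,\eta]u=2\sum_k\partial_k(u\,\partial_k\eta)-u\Delta\eta$. It follows that
\begin{equation}\label{point}
\|a\|_\infty\le CL^{-3/2}\|(1+L^2A^2)u\|,\qquad
|u(x)-a(x)|\le\frac C{|x|}\|u\|_{L^2(B_{r_0})}\quad(|x|\ge r_0).
\end{equation}
So it suffices to prove \eqref{low1} for $r=r_0$.

If \eqref{low1} fails, there are $u_k$ and $L_k$ with $\|u_k\|_{L^2(B_{r_0})}=1$ and
$L_k^{-3/2}\|(1+L_k^2A^2)u_k\|\to0$. Then $L_k\to\infty$ and $\|A^2u_k\|\to0$. By
\eqref{point}, $|u_k(x)|\le o(1)+C/|x|$ for $|x|\ge r_0$. Integration by parts gives
\[
\|\zeta_rAu_k\|^2\le\|A^2u_k\|\,\|\zeta_r^2u_k\|
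+2\|\zeta_rAu_k\|\,\big\||\nabla\zeta_r|u_k\big\| .
\]
Hence $\limsup_k\|\zeta_rAu_k\|\le Cr^{-1/2}$ for all large $r$, so $Au_k\to0$ in
$L^2_{\mathrm{loc}}$. By \eqref{half} a subsequence of $u_k$ converges in
$L^2_{\mathrm{loc}}$. The limit is a non-zero static field that tends to zero at
infinity. This contradicts Lemma \ref{lem:static}.

Let $\mathcal X_m(r)$ be the closure in $L^2(B_r,\C^6)^{m+1}$ of the tuples
$(u,Au,\dots,A^mu)|_{B_r}$ with $u\in\cK\cap\bigcap_j\dom A^j$. The embedding
$H^{1/2}(X\cap B_r)\to L^2$ has singular values $O(k^{-1/6})$. By \eqref{half} the
restriction map $\mathcal X_{m+1}(r+1)\to\mathcal X_m(r)$ thus belongs to the
Schatten class of order $7$. A composition of seven such maps is trace class.
Writing $\chi_r$ for the indicator function of $B_r$, we obtain
\[
\|\iota\psi(LA)\|_1\le C\sum_{j=0}^7\|\chi_{r_0+7}A^j\psi(LA)\|,\qquad
\|\iota\psi(LA)\|_7\le C\sum_{j=0}^1\|\chi_{r_0+1}A^j\psi(LA)\| .
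\]
The first inequality and \eqref{low1} give \eqref{low2}.

By \eqref{low1} we also have $\|\chi_r1_{[-\lambda,\lambda]}(A)\|\le C\lambda^{3/2}$
for $\lambda\le1$. A dyadic decomposition shows that $\chi_rA^{-1}$ is bounded on
$\cK$. Since $\|A(LA\pm\rmi)^{-1}\|\le L^{-1}$, the second inequality gives
\eqref{low3}.
\end{proof}

\begin{proposition}\label{prop:gram}
If $\psi$ is continuous and compactly supported, then in trace norm
\[
\lim_{L\to\infty}L^3\iota\psi(LA)\iota^*
=\frac1{6\pi^2}\int_\R\psi(\lambda)\lambda^2\,\der\lambda\ \sh\sh^* .
\]
\end{proposition}

\begin{proof}
By \eqref{low2}, $L^3\|\iota1_{[-\delta,\delta]}(LA)\|_2^2\le C\delta^3$. We may
therefore assume that $\psi=\psi_1^2$, where $\psi_1$ is real, continuous and
compactly supported in $\R\setminus\{0\}$. Put $\psi_2=(1+\lambda^2)\psi_1$.

Let $y_L\in\cK$ be unit vectors and $u_L=L^{3/2}\psi_1(LA)y_L$. By \eqref{low1},
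$u_L$ is bounded and $Au_L\to0$ in $L^2_{\mathrm{loc}}$. The function $a$ in
\eqref{point} is now $a=L^{-1/2}\sg_L*(\eta\psi_2(LA)y_L)$. It is uniformly bounded,
and
\[
|a(x)-a(0)|\le C\|\sg_1(\cdot-x/L)-\sg_1\|_{L^2}\to0
\]
locally uniformly. By \eqref{half}, \eqref{point} and Lemma \ref{lem:static}, every
sequence $L\to\infty$ has a subsequence along which $a(0)\to c$ and $u_L\to\sh c$
in $L^2_{\mathrm{loc}}$.

Write $a(0)=e_Ly_L$, so that $e_L^*c=L^{-1/2}\psi_2(LA)(\eta\sg_Lc)$. As the $y_L$
were arbitrary, we have shown that $L^{3/2}\iota\psi_1(LA)-\sh e_L\to0$ in operator
norm. This difference is bounded in trace norm, so it also tends to zero in
Hilbert--Schmidt norm.

It remains to find the limit of $e_Le_L^*$. The unitary dilation
$y\mapsto L^{3/2}y(L\,\cdot)$ takes $L^{-1/2}\eta\sg_L$ to $\eta(L\,\cdot)\sg_1$. It
takes $LA$ to the Maxwell operator of the obstacle $L^{-1}\Omega$. These operators
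converge to $A_\free$ in the strong resolvent sense, since
$C_0^\infty(\R^3\setminus\{0\},\C^6)$ is a core for $A_\free$. Hence
\[
\|e_L^*c\|^2\to\|\psi_2(A_\free)\sg_1c\|^2
=\sum_\pm\int_{\R^3}\psi(\pm|\xi|)\,|\pi_\pm(\xi)c|^2\frac{\der\xi}{(2\pi)^3},
\]
where $\pi_\pm(\xi)$ is the eigenprojection of the symbol of $A_\free$ for the
eigenvalue $\pm|\xi|$. The average of $\pi_\pm$ over the sphere is $\frac13$ times
the identity. This gives the stated constant.
\end{proof}

\section{Estimates for the time-dependent problem}\label{sec:dyn}

In this section $G$ is any admissible coefficient. Sources and solutions are
families of operators from an auxiliary Hilbert space into $\cK$. If the source
vanishes near the left endpoint of $I$, the \emph{retarded} solution is the one
that also vanishes there. For $\cD a=j$ it is
\begin{equation}\label{duhamel}
a(t)=-\rmi\int_{-2}^tV(t,s)g(s)j(s)\,\der s .
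\end{equation}
Advanced solutions are defined similarly, and all statements below hold for them
as well. Each constant depends linearly on the bounds for finitely many
derivatives of the source.

\begin{lemma}\label{lem:energy}
Let $w$ be the retarded solution of $\cD_lw=j$. If $j=O(L^{-\gamma})$, then
$w=O(L^{-\gamma})$. If $j=\Otr(L^{-\gamma})$, then $w=\Otr(L^{-\gamma})$.
\end{lemma}

\begin{proof}
The bound for $w$ itself follows from Duhamel's formula, because the propagators
are uniformly bounded. Taking difference quotients in that formula shows that
$\dot w$ is the retarded solution of
\[
\cD_{l+1}\dot w=\partial_tj-\rmi l\ddot\rho\,w .
\]
Induction on the number of derivatives, for all $l$ at once, bounds all time
derivatives. If $\mu$ is a parameter, then in the same way
\[
\cD_l\partial_\mu w=\partial_\mu j-\rmi(\partial_\mu\rho)\dot w
-\rmi l(\partial_\mu\dot\rho)w .
\]
A second induction, on the number of parameter derivatives, completes the proof.
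\end{proof}

The next proposition is the main estimate. It says that a source which is
localised in space and smooth in time leaves behind a trace-class solution.

\begin{proposition}\label{prop:smooth}
Let $b=O(L^{-\gamma})$ be a family of operators into $L^2(B_{r_0},\C^6)$ that
vanishes near the left endpoint of $I$. Let $a$ be the retarded solution of
$\cD a=\iota^*b$.
\begin{enumerate}
\item We have $a=O(L^{-\gamma-1})$.
\item On any open interval on which $b$ vanishes, $a=\Otr(L^{-\gamma-3/2})$.
\item If $b$ vanishes near both endpoints, then
\[
Y(t)=\int_IV(t,s)g(s)\iota^*b(s)\,\der s
\]
satisfies $\cD Y=0$ and $Y=\Otr(L^{-\gamma-3/2})$ on all of $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=(LA-\rmi)^{-1}$ and $\mathcal B=\rmi\rho\,\partial_t-\rmi$, so that
$\cD=\mathcal B-R^{-1}$. Define
\[
a^\flat=-\sum_{k=0}^{55}R(\mathcal BR)^k\iota^*b .
\]
Then $a^\flat$ is supported in time in the support of $b$, and
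$a^\flat=O(L^{-\gamma-1})$ by \eqref{low3}. The sum telescopes to give
\[
\cD(a-a^\flat)=(\mathcal BR)^{56}\iota^*b .
\]

By \eqref{n} we have $\mathcal B=(\rmi\partial_t-\rmi)+\rmi\iota^*n\iota\partial_t$, and
the first summand commutes with $R$. Hence $(\mathcal BR)^{56}\iota^*b$ is a finite
sum of terms
\[
Z_p\,R^{m_p}\iota^*\cdots Z_1\,R^{m_1}\iota^*\,\partial_t^kb,\qquad
Z_i=O(1),\quad m_i\ge1,\quad m_1+\dots+m_p=56 .
\]
If some $m_i\ge9$, such a term is $\Otr(L^{-\gamma-3/2})$ by \eqref{low2}. Otherwise
$p\ge7$, and the term is $\Otr(L^{-\gamma-7})$ by \eqref{low3} and H\"older's
inequality. Lemma \ref{lem:energy} now gives $a-a^\flat=\Otr(L^{-\gamma-3/2})$. This
proves (1) and (2).

For (3), note that $-\rmi Y$ is the difference of the retarded and the advanced
solution. Both have the same $a^\flat$, which therefore cancels.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $\theta\in C_0^\infty((-1,1)\setminus\{0\})$ and
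$\psi(\lambda)=\lambda\hat\theta(\lambda)$. Then
\[
Q=\int\theta(s)U(s,0)LA\,\der s
\]
extends to a bounded operator on $\cK$, and $Q-\psi(LA)=\Otr(L^{-3/2})$.
\end{lemma}

\begin{proof}
By linearity and time reversal we may assume that $\theta$ is supported in $s<0$.
Let $a$ be the retarded solution of $\cD a=\bar\theta\rho$. By \eqref{duhamel},
\[
Q^*=\rmi LAa(0)=-\rho(0)\dot a(0).
\]
Let $a_0$ be the corresponding solution for $G=1$, so that
$\psi(LA)^*=-\dot a_0(0)$. Then $a_0=O(1)$. Near $t=0$ the operator $a_0$ is
$e^{-\rmi tLA}$ times a Schwartz function of $LA$. Hence
$\iota a_0=\Otr(L^{-3/2})$ near $t=0$, by \eqref{low2}. We have
\[
\cD(a-a_0)=\iota^*n\iota(\bar\theta-\rmi\dot a_0).
\]
Split this source by a cut-off function in time. The part supported near $t=0$ is
$\Otr(L^{-3/2})$, and Lemma \ref{lem:energy} applies to it. The other part vanishes
near $t=0$, and Proposition \ref{prop:smooth}(2) applies to it. Thus
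$a-a_0=\Otr(L^{-3/2})$ near $t=0$. The claim follows from
$\rho\dot a-\dot a_0=\rho(\dot a-\dot a_0)+\iota^*n\iota\dot a_0$.
\end{proof}

\begin{lemma}\label{lem:soft}
Suppose that $G=1$ for $t\le0$. Let $\varrho$ be a bounded Borel function that
decays faster than any power. Then
$U(t,0)\varrho(LA)U(t,0)^*=\varrho(LA)+\Otr(L^{-3/2})$.
\end{lemma}

\begin{proof}
Let $\psi$ be bounded and rapidly decreasing, and put $w_0=e^{-\rmi tLA}\psi(LA)$.
By \eqref{low2},
\[
\cD_1w_0=\rmi\partial_t(\iota^*n\iota w_0)=\Otr(L^{-3/2}).
\]
Let $w_1$ be the retarded solution of $\cD_1w_1=-\cD_1w_0$. Then Lemma
\ref{lem:energy} gives
\[
U(t,0)\psi(LA)=\rho(w_0+w_1)=w_0+\Otr(L^{-3/2}).
\]
Now write $\varrho=\psi_1\bar\psi_2$ with $|\psi_1|=|\psi_2|=|\varrho|^{1/2}$, and
multiply the identity for $\psi_1$ by the adjoint of the one for $\psi_2$.
\end{proof}

\section{The commutator formula and the two-point function}\label{sec:comm}

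From now on $G$ is the coefficient \eqref{G} and $L=1/\eps$, unless stated
otherwise. Let $\varphi\in C_0^\infty(-1,1)$ be real and even with $\varphi(0)=1$.
Put
\begin{equation}\label{fk}
f(\lambda)=\frac1\pi\int\varphi(\sigma)\frac{\sin\lambda\sigma}\sigma\,\der\sigma,
\qquad
k(t,s)=\frac{\varphi(t-s)}{\pi\rmi}\,\frac{n(t)-n(s)}{t-s}.
\end{equation}
The function $f$ is odd, $f'=\hat\varphi/\pi$, and $f-\sgn$ is rapidly decreasing.
The kernel $k$ is smooth across the diagonal and is $O(1)$. It is supported in a
fixed compact subset of $(-1,1+1)^2=(-1,2)^2$, because $n$ is constant for $t\le0$
and for $t\ge1$.

\begin{proposition}\label{prop:comm}
Let $a$ be a solution of $\cD a=0$ with values in $\dom A$, and let $u$ be a weak
solution of \eqref{field}. For $t\in[-1,2]$ put
\[
\mathsf N(t)=\frac1{\pi\rmi}\,\mathrm{p.v.}\!\int\frac{\varphi(t-s)}{t-s}
\langle a(t),u(s)\rangle\,\der s .
\]
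Then
\begin{equation}\label{comm}
\mathsf N(T)-\mathsf N(-1)=-\rmi\int_{-1}^T\!\!\int
\big\langle\iota g(t)LAa(t),\,k(t,s)\,\iota g(s)u(s)\big\rangle\,\der s\,\der t .
\end{equation}
For $t=-1$ and $t=2$ we have $\mathsf N(t)=\langle a(t),f(LAg(t))u(t)\rangle$.
\end{proposition}

\begin{proof}
The function $\langle a(t),u(s)\rangle$ is $C^1$, and
\[
(\partial_t+\partial_s)\langle a(t),u(s)\rangle
=\rmi\langle LAa(t),(g(t)-g(s))u(s)\rangle .
\]
By \eqref{n}, $g(t)-g(s)=-g(t)\iota^*(n(t)-n(s))\iota g(s)$. Substitute
$s=t-\sigma$, restrict the integral to $|\sigma|>\delta$, and differentiate in $t$.
The resulting integrand is bounded, so we may integrate in $t$ and let
$\delta\to0$. This gives \eqref{comm}.

For $t=-1$ and $t=2$ the coefficient is constant on $[t-1,t+1]$. There
$u(s)=e^{\rmi(t-s)LAg}u(t)$, and $LAg$ is self-adjoint for the inner product
$\langle\cdot,g\,\cdot\rangle$. The last claim follows from the spectral theorem.
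\end{proof}

For the rest of this section we assume that $\varphi=1$ near zero. Fix
$T\in[0,2]$, which we treat as a parameter. Put $\tilde A=APG^0(T)|_\cK$, so that
$\tilde A=\cP_T^{-1}A_T\cP_T$ on $\cK$. Define
\[
\tilde C=U(T,0)|A|U(T,0)^*,\qquad \tilde C^{\mathrm{st}}=\sgn(\tilde A)A .
\]
By \eqref{cov} we have $C_\eps(T)=\cP_T\tilde C\cP_T^*$ and
$|A_T|=\cP_T\tilde C^{\mathrm{st}}\cP_T^*$. For $0<\kappa\le1/\eps$ put
\[
F_\kappa=\frac\rmi\pi\,\mathrm{p.v.}\!\int\frac{\varphi(\tau/\kappa)}\tau\,
U(T+\eps\tau,T)A\,\der\tau,\qquad F^{\mathrm{st}}_\kappa=f(\kappa\tilde A)A .
\]
The operator $F^{\mathrm{st}}_\kappa$ is given by the same integral with the
coefficient frozen at $G^0(T)$. These expressions, and the identities below, are
understood as sesquilinear forms on $\dom A$.

\begin{proposition}\label{prop:decomp}
We have
\begin{align}
\tilde C-\tilde C^{\mathrm{st}}
&=F_{1/\eps}-F^{\mathrm{st}}_{1/\eps}+\Otr(\eps^{5/2})\label{dec1}\\
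&=F_\ell-F_\ell^{\mathrm{st}}+\eps\,C^{(1)}+\eps^2C^{(2)}+\Otr(\eps^{5/2}).
\label{dec2}
\end{align}
The operators $C^{(1)}$ and $C^{(2)}$ are independent of $\eps$ and smooth in $T$
with values in the trace class. Moreover $\tr(G^0(T)C^{(1)})=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the commutator term.} Let $h,h'\in\cK\cap\dom A$. Apply Proposition
\ref{prop:comm} to $a(t)=V(t,T)h'$ and $u(s)=U(s,T)LAh$. Then
\[
\mathsf N(T)=L\langle h',F_Lh\rangle,\qquad
\mathsf N(-1)=\langle h',U(T,0)f(LA)LA\,U(T,0)^*h\rangle .
\]
We claim that the right hand side of \eqref{comm} is $\langle h',Zh\rangle$ with
$Z=\Otr(L^{-3/2})$. Put
\[
q(t,T)=\int k(t,s)\iota g(s)U(s,T)LA\,\der s,\qquad
Y_t(T)=\int V(T,s)g(s)\iota^*k(t,s)^*\,\der s .
\]
By Proposition \ref{prop:smooth}(3), with $t$ as a parameter,
\[
q(t,T)^*=LAY_t(T)=\rmi\rho(T)\partial_TY_t(T)=\Otr(L^{-3/2}).
\]
Let $a_T$ be the retarded solution of $\cD a_T=\iota^*q(\cdot,T)$. By \eqref{AV} and
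\eqref{duhamel}, the right hand side of \eqref{comm} equals
$\langle LAh',a_T(T)h\rangle$. Therefore
\[
Z=LAa_T(T)=\rmi\rho(T)\dot a_T(T)-\iota^*q(T,T),
\]
and Lemma \ref{lem:energy} proves the claim.

Put $\varrho(\lambda)=|\lambda|-\lambda f(\lambda)$. Then
$L|A|=f(LA)LA+\varrho(LA)$. The claim and Lemma \ref{lem:soft} give
\begin{equation}\label{step1}
\tilde C=F_{1/\eps}+\eps\varrho(A/\eps)+\Otr(\eps^{5/2}).
\end{equation}

\emph{Step 2: long time scales.} Put $\theta=-\frac\rmi\pi\varphi'$ and
$\psi(\lambda)=\lambda\hat\theta(\lambda)=\lambda^2f'(\lambda)$. For $\kappa\ge\ell$
and $|\mu|\le\min(1,\kappa)$ consider the coefficient
\[
G_\mu(s)=G^0(T+\mu s)+\frac\mu\kappa\,G^1(T+\mu s).
\]
It is admissible, with $\kappa$ in the role of $L$ and with parameters $T,\mu$. Let
$Q_\kappa(\mu)$ be the corresponding operator of Lemma \ref{lem:Q}. That lemma gives
\begin{equation}\label{Qest}
Q_\kappa(\mu)-\psi(\kappa A)=\Otr(\kappa^{-3/2}),
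\end{equation}
including all derivatives in $T$ and $\mu$.

We have $Q_\kappa(0)=\kappa^2\tilde Af'(\kappa\tilde A)A$. The spectral theorem
therefore gives
\begin{equation}\label{tails}
\eps\varrho(A/\eps)=\int_{1/\eps}^\infty\psi(\kappa A)\frac{\der\kappa}{\kappa^2},
\qquad
\tilde C^{\mathrm{st}}=F^{\mathrm{st}}_{\kappa_0}
+\int_{\kappa_0}^\infty Q_\kappa(0)\frac{\der\kappa}{\kappa^2}
\quad(\kappa_0\ge\ell).
\end{equation}
Take $\kappa_0=1/\eps$. By \eqref{Qest} the two integrals differ by
$\Otr(\eps^{5/2})$. Together with \eqref{step1} this proves \eqref{dec1}.

\emph{Step 3: intermediate time scales.} Differentiate the definition of $F_\kappa$
and substitute $\tau=\kappa s$. As a function of $s$, the operator
$U(T+\eps\kappa s,T)$ is the propagator for the coefficient $G_{\eps\kappa}$. We find
\[
\partial_\kappa F_\kappa=\kappa^{-2}Q_\kappa(\eps\kappa),\qquad
\partial_\kappa F^{\mathrm{st}}_\kappa=\kappa^{-2}Q_\kappa(0).
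\]
By Taylor's formula in $\mu$ and \eqref{Qest},
\[
\kappa^{-2}\big(Q_\kappa(\eps\kappa)-Q_\kappa(0)\big)
=\frac\eps\kappa\,Q_\kappa'(0)+\frac{\eps^2}2Q_\kappa''(0)
+\Otr(\eps^3\kappa^{-1/2}).
\]
Integrate over $\ell\le\kappa\le1/\eps$. The remainder contributes
$\Otr(\eps^{5/2})$. Extending the other two integrals to infinity causes an error
of the same size. This proves \eqref{dec2} with
\begin{equation}\label{C12}
C^{(1)}=\int_\ell^\infty Q'_\kappa(0)\frac{\der\kappa}\kappa,\qquad
C^{(2)}=\frac12\int_\ell^\infty Q''_\kappa(0)\,\der\kappa .
\end{equation}

Finally, \eqref{theta} gives $\Theta G_\mu(-s)\Theta=G_{-\mu}(s)$. The propagators
of these coefficients therefore satisfy $\Theta U_\mu(s,0)\Theta=U_{-\mu}(-s,0)$.
Since $\theta$ is odd and $\Theta A\Theta=-A$, it follows that
$\Theta Q_\kappa(\mu)\Theta=Q_\kappa(-\mu)$. Hence $\Theta C^{(1)}\Theta=-C^{(1)}$.
As $\Theta$ commutes with $G^0(T)$, the trace of $G^0(T)C^{(1)}$ vanishes.
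\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Proposition \ref{prop:decomp} applies to $\Omega$, to each $\Omega_j$ and to the empty
configuration, always with the same coefficient $G$. By Lemma \ref{lem:speed} we
can choose $\ell$, independently of $\eps$ and $T$, such that $[F_\ell]_D$ and
$[F^{\mathrm{st}}_\ell]_D$ vanish on $C_0^\infty(X,\C^6)$. Then \eqref{dec2} gives
\[
[\tilde C]_D=[\tilde C^{\mathrm{st}}]_D+\eps[C^{(1)}]_D+\eps^2[C^{(2)}]_D
+\Otr(\eps^{5/2}).
\]

By \cite[Theorem 1.3]{SW} the first term on the right is trace class, and
$\tr(G^0(T)[\tilde C^{\mathrm{st}}]_D)=4\cE_\Cas(\Omega(T))$. This term is smooth in
$T$ in trace norm, by \eqref{Qest} and by \eqref{tails} with $\kappa_0=\ell$.
Conjugating with $\cP_T$ proves the trace-class property and the $O(\eps)$ bound.
Since $\tr(\cP_TZ\cP_T^*)=\tr(G^0(T)Z)$ for trace-class $Z$, we also obtain
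\eqref{mainexp}, with
\[
\cE_2(T)=\tfrac14\tr\big(G^0(T)[C^{(2)}]_D\big).
\]

To see the structure of $\cE_2$, differentiate the equation for $U_\mu$ twice at
$\mu=0$. This shows that $Q''_\kappa(0)$ is the sum of a term quadratic in
$\partial_\mu G_\mu|_{\mu=0}$ and a term linear in $\partial_\mu^2G_\mu|_{\mu=0}$.
Conjugation with $\cP_T$ replaces $A$ by $A_T$ and the flow by
$\Phi_t\circ\Phi_T^{-1}$. The first derivative of the coefficient is then linear in
$v(T,\cdot)$. The second derivative is the sum of a term quadratic in $v(T,\cdot)$
and a term linear in $\partial_tv(T,\cdot)$. This proves the assertion about
$\cE_2$.

For the last statement, choose $\ell$ so small that the second part of Lemma
\ref{lem:speed} applies to test functions supported in the pull-back of the given
open set. On such functions $F_\ell-F_\ell^{\mathrm{st}}$ agrees with its free
counterpart. Without obstacles \eqref{maxwell} is the free Maxwell system, so
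$C_{\free,\eps}(T)=|A_\free|$. Subtracting \eqref{dec2} for the empty configuration
from \eqref{dec2} for $\Omega$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shale}]
Let $\cP:\cK\to\cK_1$ be the restriction of $\cP_1$, so that $\cP^*\cP=g(1)$. We
replace $S_\eps(1)$ by
\[
S=\cP U(2,-1)=e^{-\rmi LA_1}S_\eps(1)e^{-\rmi LA},
\]
and we drop the index $\eps$ from $\cT$ and $\beta$. The additional unitary factors
do not affect any of the quantities in the theorems.

From $SAS^*=A_1$ we get $\|AS^*h\|\le C\|A_1h\|$. Since $S^*$ is bounded, Heinz's
inequality gives $\||A|^{1/2}S^*h\|\le C\||A_1|^{1/2}h\|$. Hence $\cT$ is bounded.
The same argument applies to its inverse.

We now choose $\varphi$ with $\hat\varphi\ge0$, for example a convolution square.
Then $f$ is non-decreasing, and $f(\lambda)\ge c\min(\lambda,1)$ for $\lambda\ge0$.
Define
\begin{gather*}
J_0(s)=\iota g(s)U(s,-1),\qquad J_1(t)=\iota g(t)U(t,2)\cP^{-1},\\
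\cM=\iint J_1(t)^*k(t,s)J_0(s)\,\der s\,\der t .
\end{gather*}
Apply Proposition \ref{prop:comm} with $T=2$, $a(2)=\cP^*h$ and $u(-1)=u_0$. By
\eqref{cov} and \eqref{AV} this gives
\begin{equation}\label{fS}
\big\langle h,(f(LA_1)S-Sf(LA))u_0\big\rangle
=-\rmi\langle LA_1h,\cM u_0\rangle,\qquad h\in\cK_1\cap\dom A_1,\ u_0\in\cK .
\end{equation}

We next estimate $\cM$. For $\theta\in C_0^\infty(-1,2)$ put
$J_i(\theta)=\int\theta(s)J_i(s)\,\der s$. Let $Y$ be as in Proposition
\ref{prop:smooth}(3), with $b=\bar\theta$. Then
\[
J_0(\theta)^*=Y(-1),\qquad J_1(\theta)^*=(\cP^*)^{-1}Y(2).
\]
For $t<0$ we have $\rmi\dot Y=LAY$. For $t>1$ the family $y=(\cP^*)^{-1}Y$ satisfies
$\rmi\dot y=LA_1y$. The bounds on the time derivatives of $Y$ therefore give
\begin{equation}\label{Jest}
\big\|(LA_i)^mJ_i(\theta)^*\big\|_1\le C_{m,\theta}L^{-3/2},\qquad
i=0,1,\quad m=0,1,2,\dots,
\end{equation}
where the constant is bounded by finitely many derivatives of $\theta$.

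Let $\theta_0\in C_0^\infty(-1,2)$ be such that $\theta_0(t)\theta_0(s)=1$ on the
support of $k$. Expanding $k$ in a Fourier series gives
\begin{equation}\label{fourier}
k(t,s)=\sum_{p,q\in\mathbb Z}k_{pq}\,\overline{\theta_p(t)}\,\theta_q(s),\qquad
\theta_p(t)=\theta_0(t)e^{2\pi\rmi pt/3},
\end{equation}
where $\theta_0$ is taken real and the norms $\|k_{pq}\|$ decrease rapidly,
uniformly in $\eps$. Hence
\begin{equation}\label{Mest}
\big\|(1+L|A_1|)^m\,\cM\,(1+L|A|)^m\big\|_2\le C_mL^{-3}\qquad\text{for all }m .
\end{equation}

In \eqref{fS} take $h=|A_1|^{-1/2}\Pi_1^-h_1$ and $u_0=|A|^{1/2}\Pi_0^+h_0$, where
$h_0$ and $h_1$ have compact spectral support away from zero. Since $f$ is odd, we
obtain
\begin{equation}\label{sylv}
f(L|A_1|)\,\beta+\beta\,f(L|A|)
=-\rmi\,\Pi_1^-|LA_1|^{1/2}\cM|LA|^{1/2}\Pi_0^+ .
\end{equation}
This equation has at most one bounded solution. Indeed, a solution $\beta'$ of the
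homogeneous equation satisfies
$\beta'=e^{-\sigma f(L|A_1|)}\beta'e^{-\sigma f(L|A|)}$ for all $\sigma>0$, and the
right hand side tends strongly to zero as $\sigma\to\infty$.

On the Hilbert space of Hilbert--Schmidt operators $\cK\to\cK_1$, left
multiplication by $LA_1$ and right multiplication by $LA$ are commuting
self-adjoint operators. Denote their spectral variables by $\lambda$ and $\mu$.
Then \eqref{sylv} is solved by applying $-\rmi\,\Gamma(\lambda,\mu)$ to $\cM$, where
\[
\Gamma(\lambda,\mu)=1_{\{\lambda<0<\mu\}}\frac{\sqrt{|\lambda|\mu}}{f(|\lambda|)+f(\mu)}
\le C\sqrt{(1+|\lambda|)(1+|\mu|)} .
\]
Let $\nu_L$ be the joint spectral measure of the vector $L^3\cM$. By \eqref{Mest}
all its moments are bounded uniformly in $L$. So $\beta$ is Hilbert--Schmidt, and
for polynomially bounded $F$ we have
\begin{equation}\label{numeasure}
L^6\tr\big(\beta^*F(L|A_1|)\beta\big)
=\int F(|\lambda|)\,\Gamma(\lambda,\mu)^2\,\der\nu_L(\lambda,\mu).
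\end{equation}
Taking $F(\lambda)=\lambda^{2m}$ proves the estimate in the theorem.

It remains to prove \eqref{balance}. At $T=2$ we have
$F_{1/\eps}=F^{\mathrm{st}}_{1/\eps}$. By \eqref{dec1}, the operator
\[
C_\eps(2)-|A_1|=|A_1|^{1/2}(\cT\cT^*-1)|A_1|^{1/2}
\]
is therefore trace class. It is unitarily equivalent to $C_\eps(1)-|A_1|$. The
relation $\cT\sgn(A)\cT^*=\sgn(A_1)$ gives
$\Pi_1^-(\cT\cT^*-1)\Pi_1^-=2\beta\beta^*$. The other diagonal block is the complex
conjugate of this one, since $\cT$ is real and complex conjugation exchanges
$\Pi_1^+$ and $\Pi_1^-$. Hence $\tr(C_\eps(1)-|A_1|)=4\cW_\eps$. Applying this to
$\Omega$ and to each $\Omega_j$ gives \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:larmor}]
We keep the notation of the previous proof and determine the limit of $\nu_L$.

We first replace $J_0$ and $J_1$ by static propagators. Put
$\iota_1=\iota g(1)\cP^{-1}$ and
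\[
\tilde J_0(s)=\iota\,e^{-\rmi(s+1)LA},\qquad
\tilde J_1(t)=\iota_1e^{-\rmi(t-2)LA_1}.
\]
These are the operators $J_0$ and $J_1$ for the constant coefficients $1$ and
$G(1)$, respectively. We claim that
\begin{equation}\label{freeze}
\|J_i(\theta)-\tilde J_i(\theta)\|_1\le C_\theta L^{-5/2}.
\end{equation}

For $i=0$, let $a$ be the advanced solution of $\cD a=\iota^*\bar\theta$, and let
$\tilde a$ be the one for the coefficient $1$. Then
$J_0(\theta)^*-\tilde J_0(\theta)^*=-\rmi(a-\tilde a)(-1)$, and
\[
\cD(a-\tilde a)=\iota^*b,\qquad b=-\rmi\,n\iota\,\partial_t\tilde a .
\]
By Proposition \ref{prop:smooth}(1) we have $b=O(L^{-1})$. Since $b$ vanishes for
$t\le0$, part (2) of that proposition gives \eqref{freeze}. For $i=1$ the argument
is the same, with retarded solutions and with $n-n(1)$ in place of $n$.

Let $k^0$ be the kernel \eqref{fk} for the coefficient $G^0$. Then $k-k^0=O(\eps)$.
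By \eqref{Jest}, \eqref{fourier} and \eqref{freeze}, the operator $\cM$ differs from
\[
\tilde\cM=\iint\tilde J_1(t)^*k^0(t,s)\tilde J_0(s)\,\der s\,\der t
\]
by $O(L^{-4})$ in Hilbert--Schmidt norm.

The operator $\iota_1$ is the restriction map on $\cK_1$ followed by
$\Lambda(1)\cP_1^{-1}$. We apply Proposition \ref{prop:gram} to $\Omega(1)$ and use
Lemma \ref{lem:alpha}. This shows that $L^3\iota_1\psi(LA_1)\iota_1^*$ has the same
limit as $L^3\iota\psi(LA)\iota^*$, namely
$\frac1{6\pi^2}\int\psi(\lambda)\lambda^2\der\lambda\ \sh\sh^*$.

Let $\psi_0,\psi_1$ be real, continuous and compactly supported. Then
$\|\psi_1(LA_1)\tilde\cM\psi_0(LA)\|_2^2$ is the integral over $t,s,t',s'$ of
\[
\tr\Big(k^0(t',s')^*\ \iota_1\psi_1^2(LA_1)e^{\rmi(t-t')LA_1}\iota_1^*\ k^0(t,s)\
\iota\,\psi_0^2(LA)e^{-\rmi(s-s')LA}\iota^*\Big).
\]
By \eqref{low2} and dominated convergence we obtain
\begin{equation}\label{nulimit}
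\lim_{L\to\infty}\int\psi_1(\lambda)^2\psi_0(\mu)^2\,\der\nu_L
=\frac1{36\pi^4}\iint\psi_1(\lambda)^2\psi_0(\mu)^2\,\lambda^2\mu^2\,
\|K(\lambda,\mu)\|_2^2\,\der\lambda\,\der\mu,
\end{equation}
where
\[
K(\lambda,\mu)=\iint e^{\rmi\lambda t-\rmi\mu s}\,\sh^*k^0(t,s)\sh\,\der s\,\der t .
\]
By Lemma \ref{lem:alpha},
\[
\sh^*k^0(t,s)\sh=\frac{\varphi(t-s)}{\pi\rmi}\,\frac{\alpha(t)-\alpha(s)}{t-s}.
\]
Substitute $s=t-\sigma$ and integrate first in $t$. For $\lambda\ne\mu$ this gives
\[
K(\lambda,\mu)=\rmi\,\frac{f(\mu)-f(\lambda)}{\lambda-\mu}\,
\widehat{\dot\alpha}(\mu-\lambda).
\]

The measures $\nu_L$ have uniformly bounded moments, so \eqref{nulimit} shows that
they converge weakly to an absolutely continuous measure. The integrand in
\eqref{numeasure} is polynomially bounded and continuous away from the coordinate
axes. We may therefore pass to the limit in \eqref{numeasure}. For
$\lambda<0<\mu$, the factor $f(\mu)-f(\lambda)$ in $K$ cancels the denominator of
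$\Gamma$. With $\omega=|\lambda|$ and $\omega'=\mu$ we obtain \eqref{spectrum}.

Finally, take $F=1$ and $F(\omega)=\omega$, and use
\[
\int_0^1x^3(1-x)^3\,\der x=\frac1{140},\qquad
\int_0^1x^4(1-x)^3\,\der x=\frac1{280}.
\]
Since $\alpha$ is real, Plancherel's theorem gives
$\int_0^\infty\omega^6\|\widehat{\dot\alpha}\|_2^2\,\der\omega
=\pi\int_\R\|\partial_t^4\alpha\|_2^2\,\der t$. The formulae for $\mathcal N_\eps$
and $\cW_\eps$ follow.
\end{proof}

\end{document}
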